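\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\title[A short proof of the robust partition theorem]{A short proof of the robust partition theorem for dense regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of K\"uhn, Lo, Osthus and Staden that every dense regular graph splits into robust expander components and bipartite robust expander components. We work with vertex partitions in which each class has a `partner', possibly itself. In this setting a single refinement step deals with both kinds of component, and the theorem follows from one extremal choice. The proof is self-contained and has explicit constants. It also applies directly to almost regular graphs.
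\end{abstract}

\maketitle

\section{Introduction}

\subsection{Robust components of dense regular graphs}

A graph is a robust expander if, for each vertex set $S$ which is neither very small nor very large, noticeably more than $|S|$ vertices have many neighbours in~$S$. This notion is due to K\"uhn, Osthus and Treglown~\cite{kot}. A dense regular graph may fail to be a robust expander because it has a sparse cut, or because it is nearly bipartite. The main result of K\"uhn, Lo, Osthus and Staden~\cite{klos} shows that nothing else can go wrong. Informally, it reads as follows.
\begin{itemize}
\item[($\dagger$)] The vertices of a large regular graph of linear degree can be divided into boundedly many parts, with very few edges between them, such that each part induces a robust expander or a bipartite robust expander.
\end{itemize}
The precise statement is Theorem~\ref{structure} below. It underlies the solution, for large graphs, of the problem of Bollob\'as and H\"aggkvist on Hamilton cycles in $3$-connected regular graphs~\cite{klos,klos2}. Lo, Patel and Y{\i}ld{\i}z~\cite{lpy} used it to prove Jackson's conjecture for large regular oriented graphs, and Shan~\cite{shan} recently used its almost regular version to prove Chv\'atal's toughness conjecture for large dense almost regular graphs. An earlier partition result of this kind, for vertex-transitive graphs, is due to Christofides, Hladk\'y and M\'ath\'e~\cite{chm}.

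Our purpose is to derive Theorem~\ref{structure}, with all of its conclusions, from two short lemmas. We use no result from the literature.

\subsection{Earlier proofs}

The proof in~\cite{klos} refines a partition step by step. At each step a part is either split or found to be close to bipartite, and parts of the latter kind need their own splitting lemma. The final partition is then adjusted twice, and further lemmas show that expansion survives the adjustments. In all there are twelve auxiliary statements, three of whose proofs are deferred to Staden's thesis. Patel and Stroh~\cite{ps} turned this argument into an algorithm by means of spectral partitioning.

Gruslys and Letzter~\cite[Section~3]{gl} found a shorter proof of a closely related statement. They split along sparse cuts, and then use a pigeonhole argument on a second sequence of constants to ensure that each part is either almost bipartite or far from bipartite. Robust expansion has to be deduced afterwards for each of these two types. Moreover, their statement has a linear minimum degree condition in place of the exact conditions (D4) and (D5) below.

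Two of our ingredients come from~\cite{klos}. One is to refine, a bounded number of times, using the four sets determined by a non-expanding set and its robust neighbourhood (see~\cite[Lemma~4.6]{klos}). The other is to fix the typical vertices and place the remaining ones optimally (see~\cite[Lemma~4.11]{klos}). What we add is an involution on the classes of the partition, which is carried through both operations. The resulting object can be viewed as a symmetric form of the pair of partitions which Lo, Patel and Y{\i}ld{\i}z~\cite[Section~3]{lpy} obtain for digraphs as a consequence of Theorem~\ref{structure}. Because of the involution, we never have to decide whether a part is close to bipartite. Also, we prove expansion only for the final partition, so we do not need to know that expansion is stable under small changes.

\subsection{Organisation of the paper}

After fixing notation in Section~\ref{notation}, we state the theorem in Section~\ref{sec:struct} and prove it in Section~\ref{sec:proof}. In Section~\ref{sec:almost} we check that the same proof covers almost regular graphs.

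\section{Notation}\label{notation}

Let $G$ be a graph and let $S,T\subseteq V(G)$. We put $\overline{S}:=V(G)\setminus S$ and write $\mathbf{1}_S$ for the indicator function of $S$. The degree of a vertex $x$ is $d(x)$, and $d_S(x)$ is the number of its neighbours in~$S$. Let
$$
e(S,T):=\sum_{x\in S}d_T(x)=\sum_{y\in T}d_S(y).
$$
Thus edges inside $S\cap T$ are counted twice. (They are counted once in~\cite{klos}, so our condition (C3) below is slightly stronger than the original one.)

\section{Robust partitions}\label{sec:struct}

The following definitions are those of~\cite{klos}. Let $0<\rho\le\nu\le\tau<1$. For a graph $H$ on $h$ vertices and $S\subseteq V(H)$, the \emph{$\nu$-robust neighbourhood} of $S$ is $RN_{\nu,H}(S):=\{y\in V(H): d_S(y)\ge\nu h\}$. Consider the following property of sets $A,B\subseteq V(H)$:
\begin{equation}\label{expand}
|RN_{\nu,H}(S)\cap B|\ge |S|+\nu h\quad\text{for all $S\subseteq A$ with $\tau|A|\le|S|\le(1-\tau)|A|$.}
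\end{equation}
If it holds with $A=B=V(H)$, then $H$ is a \emph{robust $(\nu,\tau)$-expander}. If it holds for a partition $A,B$ of $V(H)$, then $H$ is a \emph{bipartite robust $(\nu,\tau)$-expander with bipartition $A,B$}.

Now let $G$ have $n$ vertices and let $U\subseteq V(G)$. We call $G[U]$ a \emph{$(\rho,\nu,\tau)$-robust expander component} if it is a robust $(\nu,\tau)$-expander and
\begin{itemize}
\item[(E1)] $|U|\ge\sqrt{\rho}n$ and $e(U,\overline{U})\le\rho n^2$.
\end{itemize}
We call $G[U]$ a \emph{bipartite $(\rho,\nu,\tau)$-robust expander component with bipartition $A,B$} if it is a bipartite robust $(\nu,\tau)$-expander with this bipartition and
\begin{itemize}
\item[(C1)] $|A|,|B|\ge\sqrt{\rho}n$;
\item[(C2)] $\big||A|-|B|\big|\le\rho n$;
\item[(C3)] $e(A,\overline{B})+e(B,\overline{A})\le\rho n^2$.
\end{itemize}
Let $D:=\delta(G)$. A \emph{robust partition of $G$ with parameters $\rho,\nu,\tau,k,\ell$} is a family $\cV$ with the following properties.
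\begin{itemize}
\item[(D1)] $\cV$ consists of sets $V_1,\dots,V_k,W_1,\dots,W_\ell$ which partition $V(G)$.
\item[(D2)] Each $G[V_i]$ is a $(\rho,\nu,\tau)$-robust expander component.
\item[(D3)] Each $G[W_j]$ is a bipartite $(\rho,\nu,\tau)$-robust expander component, with bipartition $A_j,B_j$ say.
\item[(D4)] $d_U(x)\ge d_{U'}(x)$ whenever $U,U'\in\cV$ and $x\in U$.
\item[(D5)] For each $j$, we have $d_{B_j}(x)\ge d_{A_j}(x)$ if $x\in A_j$, and $d_{A_j}(x)\ge d_{B_j}(x)$ if $x\in B_j$.
\item[(D6)] $k+2\ell\le\lfloor(1+\rho^{1/3})n/D\rfloor$.
\item[(D7)] Each $U\in\cV$ contains at most $\rho n$ vertices $x$ with $d_U(x)<D-\rho n$.
\end{itemize}
The definition in~\cite{klos} also records the bounds $\delta(G[U])\ge D/(k+\ell)$ for $U\in\cV$ and $\delta(G[A_j,B_j])\ge D/(2(k+\ell))$. These follow from (D4) and (D5) by averaging.

\begin{theorem}[{\cite[Theorem~3.1]{klos}}]\label{structure}
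Let $0<\alpha,\tau<1$ and let $f:(0,1)\to(0,1)$ be non-decreasing. Then there is an $n_0\in\mathbb{N}$ such that every $D$-regular graph $G$ on $n\ge n_0$ vertices with $D\ge\alpha n$ has a robust partition with parameters $\rho,\nu,\tau,k,\ell$, for some integers $k,\ell\ge0$ and some $\rho,\nu$ satisfying
\begin{equation}\label{params}
1/n_0\le\rho\le\nu\le\tau,\qquad \rho\le f(\nu)\qquad\text{and}\qquad 1/n_0\le f(\rho).
\end{equation}
\end{theorem}

\section{The proof of Theorem~\ref{structure}}\label{sec:proof}

\subsection{Sketch of the argument}

Consider the $k+2\ell$ sets $V_i$, $A_j$, $B_j$ of a robust partition. Declare $A_j$ and $B_j$ to be partners, and $V_i$ to be its own partner. Then almost every edge joins a set to its partner. We turn this around. Among partitions into large classes which have such a partner structure and satisfy (D4) and (D5), we choose one with as many classes as possible, allowing more exceptional edges as the number of classes grows.

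Suppose that a subset $S$ of some class does not expand into the partner class, and let $T$ be its robust neighbourhood there. Almost all edges from $S$ go to $T$, so by regularity almost all edges from $T$ go to $S$. Hence we can refine by $S$ and $T$ and keep the partner structure (Lemma~\ref{refine}). Moving a few vertices removes the small classes and restores (D4) and (D5) (Lemma~\ref{tidy}). We have then gained a class, which is impossible.

\subsection{Refining and tidying pairings}

In this subsection $G$ is any graph with minimum degree $D>0$. A \emph{pairing} $\cP$ of $G$ is a partition of $V(G)$ into labelled, possibly empty \emph{classes}, together with a map $X\mapsto X^*$ on the classes such that $(X^*)^*=X$. We call $X^*$ the \emph{partner} of $X$, and we allow $X^*=X$. The sets $X\cup X^*$ are the \emph{blocks} of $\cP$. An edge is \emph{good} if it joins a vertex of some class $X$ to a vertex of $X^*$, and \emph{bad} otherwise. Let $b(\cP)$ be the number of bad edges. We say that $\cP$ is \emph{tidy} if
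\begin{itemize}
\item[(P1)] every class has at least $D/2$ vertices;
\item[(P2)] $d_U(x)\ge d_{U'}(x)$ for all blocks $U,U'$ and all $x\in U$;
\item[(P3)] $d_{X^*}(x)\ge d_X(x)$ for all classes $X$ and all $x\in X$.
\end{itemize}

The first lemma shows how to refine a pairing by two arbitrary sets.

\begin{lemma}\label{refine}
Let $\cP$ be a pairing and let $S,T\subseteq V(G)$. Then there is a pairing $\cQ$ such that $S$ and all classes of $\cP$ are unions of classes of $\cQ$, and
$$
b(\cQ)\le b(\cP)+e(S,\overline{T})+e(T,\overline{S}).
$$
\end{lemma}

\begin{proof}
Split each class $X$ of $\cP$ into the four classes
$$
X_{ij}:=\{x\in X:\mathbf{1}_S(x)=i,\ \mathbf{1}_T(x)=j\}\qquad(i,j\in\{0,1\}),
$$
and let the partner of $X_{ij}$ be $(X^*)_{ji}$. This defines a pairing $\cQ$. If an edge $xy$ is counted by neither $e(S,\overline{T})$ nor $e(T,\overline{S})$, then $\mathbf{1}_S(x)=\mathbf{1}_T(y)$ and $\mathbf{1}_T(x)=\mathbf{1}_S(y)$. So if such an edge is good for $\cP$, then it is good for~$\cQ$.
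\end{proof}

The second lemma shows that a pairing with few bad edges is close to a tidy one.

\begin{lemma}\label{tidy}
Let $\cQ$ be a pairing with $b:=b(\cQ)\le D^2/32$. By moving at most $8b/D$ vertices to other classes and deleting the empty classes, one can obtain a tidy pairing $\cR$ with $b(\cR)\le 9b$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices $x$ which lie in more than $d(x)/4$ bad edges. Then $\sum_{x\in Z}d(x)\le 8b$, and so $|Z|\le 8b/D\le D/4$. Thus for every class $X$ and every $x\in X\setminus Z$,
\begin{equation}\label{half}
d_{X^*\setminus Z}(x)\ge 3d(x)/4-|Z|\ge d(x)/2\ge D/2.
\end{equation}
Take the vertices of $Z$ out of their classes and delete all empty classes. Some class survives, as $Z\neq V(G)$. By (\ref{half}), if a class survives, then its partner survives with at least $D/2$ vertices, and hence so does the class itself. Now distribute $Z$ among the surviving classes so as to minimise the number of edges between distinct blocks and, subject to this, the number of bad edges. The resulting pairing $\cR$ satisfies (P1). Every new bad edge meets $Z$, so $b(\cR)\le b+8b$.

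By (\ref{half}), a vertex outside $Z$ has at least half of its neighbours in the partner of its class, so it satisfies (P2) and (P3). Let $x\in Z$. If $x$ violated (P2), then moving it to a class in $U'$ would reduce the number of edges between distinct blocks. If $x$ violated (P3), then moving it from $X$ to $X^*$ would preserve the blocks and reduce the number of bad edges. So $\cR$ is tidy.
\end{proof}

\subsection{Proof of the partition theorem}

We will use regularity only through the following identity. If $G$ is $D$-regular and $S,T\subseteq V(G)$, then
\begin{equation}\label{regular}
e(T,\overline{S})-e(S,\overline{T})=\sum_{x\in T}d(x)-\sum_{x\in S}d(x)=D(|T|-|S|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $t:=\lfloor 2/\alpha\rfloor$. Define $\nu_t\ge\rho_t\ge\dots\ge\nu_1\ge\rho_1>0$ by
$$
\nu_t:=\alpha^2\tau/200,\qquad \rho_i:=\min\{\nu_i,f(\nu_i)\},\qquad \nu_{i-1}:=\rho_i^2/100,
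$$
and choose $n_0$ with $1/n_0\le\min\{\rho_1,f(\rho_1)\}$. Let $G$ be as in the theorem. By (P1), a tidy pairing of $G$ has at most $t$ classes.

Let $m\in\{1,\dots,t\}$ be maximal such that $G$ has a tidy pairing $\cP$ with at least $m$ classes and $2b(\cP)\le\rho_m^2n^2$. Such an $m$ exists, since the pairing whose only class is $V(G)$ is tidy and has no bad edges. Fix such a $\cP$, and put $\rho:=\rho_m$ and $\nu:=\nu_m$. Then (\ref{params}) holds, and
\begin{equation}\label{fewbad}
\sum_{X\in\cP}e(X,\overline{X^*})=2b(\cP)\le\rho^2n^2.
\end{equation}

\medskip
\noindent
\textbf{Claim.} \emph{Let $X$ be a class of $\cP$ and let $U:=X\cup X^*$. Then \eqref{expand} holds with $G[U],X,X^*$ playing the roles of $H,A,B$.}

\medskip
\noindent
Suppose not. Then there is a set $S\subseteq X$ with $|S|,|X\setminus S|\ge\tau|X|$ such that $T:=RN_{\nu,G[U]}(S)\cap X^*$ satisfies $|T|<|S|+\nu n$. Each vertex of $X^*\setminus T$ has fewer than $\nu n$ neighbours in $S$, so (\ref{fewbad}) gives $e(S,\overline{T})\le(\nu+\rho^2)n^2$. Apply Lemma~\ref{refine} to $\cP,S,T$ to obtain $\cQ$. By (\ref{regular}),
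\begin{equation}\label{bQ}
b(\cQ)\le b(\cP)+2e(S,\overline{T})+D(|T|-|S|)\le(3\nu+3\rho^2)n^2\le4\nu n^2\le\tau D^2/50.
\end{equation}
So Lemma~\ref{tidy} turns $\cQ$ into a tidy pairing $\cR$ with $b(\cR)\le36\nu n^2$, and moves fewer than $\tau D/2$ vertices in doing so.

Consider $S$, $X\setminus S$ and the classes of $\cP$ other than $X$. These are at least $m+1$ disjoint sets, each a union of classes of $\cQ$. By (P1) each has size at least $\tau D/2$, so we can pick from each a vertex which was not moved. These vertices lie in distinct classes of $\cR$. Thus $\cR$ has at least $m+1$ classes, and in particular $m+1\le t$. But $2b(\cR)\le72\nu_mn^2\le\rho_{m+1}^2n^2$, contradicting the maximality of $m$. This proves the claim.

\medskip
\noindent
Let $\cV$ be the set of blocks of $\cP$. Let $V_1,\dots,V_k$ be the classes which are their own partners, and write the other blocks as $W_j=A_j\cup B_j$ with $B_j=A_j^*$, for $1\le j\le\ell$. Then (D1) holds, and (D4) and (D5) are just (P2) and (P3).

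The claim gives the expansion required in (D2) and (D3). Since $\sqrt{\rho}\le\alpha/2$, conditions (E1), (C1) and (C3) follow from (P1) and (\ref{fewbad}). For (C2), note that (\ref{regular}) and (\ref{fewbad}) give
\begin{equation}\label{balance}
D\big||A_j|-|B_j|\big|=\big|e(A_j,\overline{B_j})-e(B_j,\overline{A_j})\big|\le\rho^2n^2\le D\rho n.
\end{equation}
So (D2) and (D3) hold.

By (\ref{fewbad}), at most $\rho n$ vertices lie in more than $\rho n$ bad edges. Every other vertex has at least $D-\rho n$ neighbours in the partner of its class, which proves (D7). By (P1), each class contains a vertex of the latter kind. Since every class is a partner, all $k+2\ell$ classes therefore have size at least $D-\rho n\ge(1-\rho/\alpha)D$. Hence
$$
k+2\ell\le(1+2\rho/\alpha)n/D\le(1+\sqrt{\rho})n/D\le(1+\rho^{1/3})n/D,
$$
which gives (D6).
\end{proof}

\section{The extension to almost regular graphs}\label{sec:almost}

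In~\cite{klos}, the next result is deduced from Theorem~\ref{structure} by joining two copies of $G$ to form a regular graph, with the help of a theorem on bipartite degree sequences. The proof above gives it directly.

\begin{theorem}[{\cite[Theorem~5.1]{klos}}]\label{almost}
Let $\alpha,\tau,f$ be as in Theorem~\ref{structure}. Then there are $n_0\in\mathbb{N}$ and $\gamma>0$ such that the conclusion of Theorem~\ref{structure} holds, with $\rho\ge\gamma$, for every graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge\alpha n$ and $\Delta(G)-\delta(G)\le\gamma n$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{structure} with $D:=\delta(G)$ and $\gamma:=\rho_1^2$. Apart from (\ref{regular}), that proof uses only that all degrees are at least $D$. The second equality in (\ref{regular}) now holds up to an error of at most $\gamma n^2\le\rho^2n^2$. It was used only in (\ref{bQ}) and (\ref{balance}), and both bounds absorb this error, since $3\nu+4\rho^2\le4\nu$ and $2\rho^2n^2\le D\rho n$.
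\end{proof}

\end{document}
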